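\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title{The Tur\'an number of Berge linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Berge copy of a graph is obtained by enlarging its edges to distinct hyperedges. The Tur\'an number of a Berge-path is known in every uniformity, but for disjoint unions of paths only special cases have been solved.

We determine the Tur\'an number of Berge-$F$ up to an additive constant for every linear forest $F$ with at least two components and every uniformity $r\ge3$. For large $n$ we also find the exact value, apart from a few special forests and one range of $r$ in which the answer is $n+O(1)$.
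\end{abstract}

\section{Introduction}

Let $P_k$ be the path with $k$ edges. A \emph{linear forest} is a disjoint union of paths. The Tur\'an problem for these graphs goes back to Erd\H os and Gallai \cite{EG}, who considered paths and matchings. For host graphs with many vertices it was solved by Bushaw and Kettle \cite{BK} when the paths have equal length, and by Lidick\'y, Liu and Palmer \cite{LLP} in general. We study the same problem for $r$-uniform hypergraphs without repeated hyperedges, or \emph{$r$-graphs} for short.

\begin{definition}
A \emph{Berge copy} of a graph $F$ in a hypergraph consists of distinct \emph{defining vertices}, one for each vertex of $F$, and distinct \emph{defining hyperedges}, one for each edge of $F$, such that the hyperedge of an edge contains the defining vertices of both its ends. An $r$-graph with no such copy is \emph{$\B F$-free}. The largest number of hyperedges in a $\B F$-free $r$-graph on $n$ vertices is $\ex_r(n,\B F)$.
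\end{definition}

We will use the following bounds for a single path and for long cycles.

\begin{theorem}[Gy\H ori, Katona, Lemons \cite{GKL}; Davoodi, Gy\H ori, Methuku, Tompkins \cite{DGMT}]\label{paths}
Let $r\ge3$. Then $\ex_r(n,\B P_k)\le\frac nk\binom kr$ if $k\ge r+1$, and $\ex_r(n,\B P_k)\le\frac{(k-1)n}{r+1}$ if $3\le k\le r$.
\end{theorem}

\begin{theorem}[F\"uredi, Kostochka, Luo \cite{FKL}; Ergemlidze et al.\ \cite{EGMSTZ}]\label{cycles}
Let $r\ge3$ and $k\ge r+2$. An $r$-graph on $n$ vertices with no Berge-cycle of length at least $k$ has at most $\frac{n-1}{k-2}\binom{k-1}{r}$ hyperedges.
\end{theorem}

The exact determination of $\ex_r(n,\B P_k)$ was completed in \cite{CGHMZ}. For connected hypergraphs on many vertices the problem was solved in a series of papers, including \cite{FKL2,GSZ,ZGZ,LL}, and Gerbner, Nagy, Patk\'os, Salia and Vizer \cite{GNPSV} proved a stability theorem.

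Less is known when several paths are forbidden together. Khormali and Palmer \cite{KP} treated matchings and disjoint copies of a star; see also Kang, Ni and Shan \cite{KNS} for matchings. Zhou, Gerbner and Yuan \cite{ZGY} obtained exact results for several types of forests built from paths and stars. Zhan, Zhao and Lu \cite{ZZL} treated copies of one path that is long compared with $r$. These results restrict the components or the uniformity. To our knowledge, even the leading coefficient has not been determined for a general linear forest.

Throughout the paper $r\ge3$ and
\[
F=P_{k_1}\cup\dots\cup P_{k_m},\qquad m\ge2,\quad k_1\ge\dots\ge k_m\ge1 .
\]
Let $t$ be the number of components of length $k_1$, and put
\[
\nu=\sum_i\ce{\frac{k_i}2},\qquad \mu=\sum_i\max\{k_i-1,1\},\qquad s=\sum_i(k_i-1),\qquad q=r+2-t .
\]
For $b\ge1$ we also put $c_b=\sum_i\fl{\frac{k_i+1}{b+1}}-1$.

Our lower bounds come from three constructions. Each has a set $A$ and as many further disjoint $b$-sets $B$ as fit in the vertex set. Every $B$ receives some of the $r$-subsets of $A\cup B$ that meet $B$.

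\begin{itemize}
\item[(C1)] Take all such subsets. A Berge-path with $j$ defining vertices in $A$ has at most $(j+1)b+j$ defining vertices, so the result is $\B F$-free if $|A|\le c_b$. We use $(|A|,b)=(\nu-1,1)$ and $(0,k_1)$ for every $F$, $(m-1,2)$ for $F=mP_2$, and $(1,r)$ for $F=2P_r$.

\item[(C2)] Let $b=r-|A|$ and take the single hyperedge $A\cup B$. Inner defining vertices of paths lie in $A$, and if $b=1$, then a copy of $P_1$ also needs a defining vertex in $A$. So the result is $\B F$-free if $|A|=r-1<\mu$, and also if $0\le|A|=s-1<r$.

\item[(C3)] For $r>\mu$ and $k_1\ge2$, let $|A|=t-1$ and $b=q$, and give every $B$ exactly $k_1-1$ hyperedges. If $q-1$ vertices are left over, add their union with $A$ as a hyperedge. Every copy of $P_{k_1}$ has a defining vertex in $A$, so the result is $\B F$-free.
\end{itemize}

Our main result says that one of these is always optimal up to a constant.

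\begin{theorem}\label{main}
We have $\ex_r(n,\B F)=\gamma n+O(1)$, where $\gamma$ is as follows.
\begin{itemize}
\item If $r\le\mu$, then
\[
\gamma=\max\left\{1,\ \binom{\nu-1}{r-1},\ \frac1{k_1}\binom{k_1}{r}\right\},
\]
with two exceptions: $\gamma=\binom{m-1}{r-1}+\frac12\binom{m-1}{r-2}$ if $F=mP_2$, and $\gamma=\frac{r+1}r$ if $F=2P_r$ and $r$ is even.
\item If $r>\mu$, then $\gamma=0$ when $F$ is a matching, and otherwise
\[
\gamma=\max\left\{\frac1{r+1-s},\ \frac{k_1-1}{r+2-t}\right\}.
\]
\end{itemize}
Moreover, $\ex_r(n,\B F)-\gamma n$ is eventually periodic in $n$.
\end{theorem}

For example, if $F=2P_5$, then $\gamma$ equals $10,10,5,1,1,1,\frac12$ for $r=3,\dots,9$, and $\gamma=\frac4r$ for $r\ge10$.

As in \cite{GNPSV}, let $\h_{n,a}$ consist of all $r$-subsets of an $n$-set that have at least $r-1$ vertices in a fixed $a$-set $A$. To get $\h_{n,a,2}$, add all $r$-sets formed by two fixed vertices outside $A$ and $r-2$ vertices of $A$. A Berge-path with $j$ defining vertices in $A$ has length at most $2j$ in the first hypergraph and at most $2j+1$ in the second. Let $\h^F_n$ be $\h_{n,\nu-1,2}$ if every $k_i$ is even, and $\h_{n,\nu-1}$ otherwise. Then $\h_n^F$ is $\B F$-free. Finally, let
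\[
g(x)=(k_1-1)\fl{x/q}+\mathbf 1_{q\mid x+1},
\]
so that (C3) has $g(n-t+1)$ hyperedges.

\begin{theorem}\label{exact}
The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] If $r<\nu$ and $F\ne mP_2$, then $\ex_r(n,\B F)=\max\{\ex_r(n,\B P_{k_1}),|\h^F_n|\}$. Every extremal hypergraph is $\B P_{k_1}$-free or isomorphic to $\h^F_n$.
\item[(ii)] If $\nu\le r\le k_1-2$, then $\ex_r(n,\B F)=\ex_r(n,\B P_{k_1})$.
\item[(iii)] If $r>\mu$ and $k_1\ge2$, then $\ex_r(n,\B F)=\max\left\{\fl{\frac{n-s+1}{r+1-s}},\ g(n-t+1)\right\}$.
\end{itemize}
\end{theorem}

Special cases of both theorems appear in \cite{KP,KNS,ZGY,ZZL}; our proofs do not use them. We do not determine the bounded term in the range $\max\{\nu,k_1-1\}\le r\le\mu$, where $\gamma=1$ outside the two exceptions. The other cases not covered by Theorem~\ref{exact} concern $mP_1$ and $mP_2$, which belong to the families studied in \cite{KP}.

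\subsection*{Notation}
We write $|\h|$ for the number of hyperedges of $\h$, $E(X)$ for the set of hyperedges meeting a vertex set $X$, and $d(v)=|E(\{v\})|$. Deleting $X$ means deleting $E(X)$ as well. Paths and cycles in hypergraphs are meant in the Berge sense. Constants may depend on $F$ and $r$. We put $K=|V(F)|$ and $\sigma=\binom{\nu-1}{r-1}$. Note that $\nu,s,k_1\le\mu$. Also $k_2\le\nu$, with equality only if $F=2P_\nu$ and $\nu$ is even.

\subsection*{An informal outline of the proof}
The method comes from \cite{GNPSV}. There, vertex sets that meet few hyperedges are deleted greedily, until a \emph{set degree condition} holds. This condition is then applied to the set of vertices that can take over the role of the end of a longest path, and the structure is read off from a longest cycle.

In our problem the remaining hypergraph may be disconnected and may have no long cycle. So we apply the idea locally. A large $\B F$-free hypergraph contains many interchangeable pieces, called petals, that hang on a bounded set of hubs. Inside one petal, the set degree condition forces the possible ends of a longest path to see many hubs. We then string paths from different petals together at the hubs and obtain $F$. Section~2 analyses a single petal, and Section~3 finds the petals and deduces the theorems.

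The reroutings are P\'osa's rotations \cite{Posa}. The count in Lemma~\ref{rot} adapts an argument of Gy\H ori, Lemons, Salia and Zamora \cite{GLSZ}. Lemma~\ref{many} is a form of a standard fact about graphs of bounded tree-depth, see \cite{NO}.

\section{Petals under the set degree condition}

\begin{definition}
Let $A$ be a set of vertices of an $r$-graph. A \emph{petal} (with respect to $A$) is the vertex set $B$ of a component of the hypergraph formed by the sets $e\setminus A$ on the vertices outside $A$. The \emph{hubs} of $B$ are the vertices of $A$ that lie in a hyperedge of $E(B)$.

A \emph{segment} of $B$ is a path of positive length whose hyperedges are in $E(B)$ and whose inner defining vertices are in $B$. It is \emph{free}, a \emph{tail} or a \emph{link} according as $0$, $1$ or $2$ of its ends are hubs. A \emph{$b$-tail} or \emph{$b$-link} has exactly $b$ defining vertices in $B$.

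The petal is \emph{safe} if any number of copies of $E(B)$, sharing the hubs and otherwise disjoint, form a $\B F$-free hypergraph.
\end{definition}

The incidence graph $I(B)$ between $B$ and $E(B)$ is connected. A \emph{chain} is a path in $I(B)$ that starts and ends with a hyperedge. We say that $B$ satisfies the \emph{set degree condition with parameter $\lambda$} if $|E(X)|\ge\lambda|X|$ for all $X\subseteq B$. The aim of this section is the following statement, together with information on the case of equality.

\begin{proposition}\label{petal}
Every safe petal contains a nonempty set $X$ with $|E(X)|\le\gamma|X|$.
\end{proposition}

\subsection{Preliminary lemmas}

In this subsection the petal $B$ need not be safe.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] Any two hubs of $B$ are joined by a link.
\item[(ii)] If $B$ has a free path with $b$ defining vertices, then every hub starts a $\ce{b/2}$-tail.
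\item[(iii)] If $E(B)$ has a cycle with $b$ defining vertices, all in $B$, then every hub starts a $b$-tail.
\item[(iv)] If $|B|\ge3$ and $B$ has no free path of length $2$, then exactly one hyperedge has more than one vertex in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a chain between hyperedges containing the two hubs. For (ii) and (iii), take a shortest path in $I(B)$ from the hyperedges containing the hub to the given path or cycle. Continue along the longer side of the path, or around the cycle, and shorten the result if necessary.

For (iv), call a hyperedge \emph{wide} if it has at least two vertices in $B$. Two wide hyperedges that meet in $B$ form a free path of length $2$, unless both intersect $B$ in the same pair. The wide hyperedges connect $B$, so if there are at least two of them, then $|B|=2$.
\end{proof}

The next lemma is used for small $r$.

\begin{lemma}\label{end}
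Suppose that $r<\nu$. Let $x$ be a hub of $B$, let $b$ be largest such that $x$ starts a $b$-tail, and let $T$ be the set of hubs joined to $x$ by a $b$-link. If $b\le\nu-2$ and $b+|T|\le\nu-1$, then one of the following holds.
\begin{itemize}
\item[(a)] Some $X\subseteq B$ with $1\le|X|\le2$ satisfies $|E(X)|<\sigma|X|$.
\item[(b)] $B$ is a single vertex of degree $\sigma$ and has exactly $\nu-1$ hubs.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=v_0,e_1,v_1,\dots,e_b,v_b$ be any $b$-tail, and put $W=\{v_0,\dots,v_{b-1}\}\cup T$. Thus $|W|\le\nu-1$. By the definitions of $b$ and $T$, a hyperedge that contains $v_b$ and is not used by the tail lies in $W\cup\{v_b\}$.

We first show that $d(v_b)\le\sigma$. This is clear if all hyperedges at $v_b$ lie in $W\cup\{v_b\}$. Otherwise some $e_i$ contains $v_b$ and does not lie in this set. Then no unused hyperedge $f$ contains both $v_{i-1}$ and $v_b$. Indeed, in that case
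\[
v_0,\dots,v_{i-1},f,v_b,e_b,\dots,e_{i+1},v_i
\]
would be a $b$-tail on the same vertices that ends in $v_i$ and does not use $e_i$, which would force $e_i\subseteq W\cup\{v_b\}$. Hence
\begin{equation}\label{deg}
d(v_b)\le\binom{\nu-2}{r-1}+b\le\sigma,
\end{equation}
because $\sigma-\binom{\nu-2}{r-1}=\binom{\nu-2}{r-2}\ge\nu-2$.

If $b=1$, then the second inequality of \eqref{deg} is strict, as $\nu\ge4$. So either (a) holds with $X=\{v_1\}$, or $|W|=\nu-1$ and the hyperedges at $v_1$ are exactly the $r$-subsets of $W\cup\{v_1\}$ containing $v_1$. The latter gives (b).

Let $b\ge2$. Suppose that $e_{b-1}$ or an unused hyperedge contains both $v_{b-2}$ and $v_b$. Then $v_0,\dots,v_{b-2},v_b,v_{b-1}$ are the defining vertices of another $b$-tail, so $d(v_{b-1})\le\sigma$ too. Since $e_b$ contains $v_{b-1}$ and $v_b$, these two vertices meet at most $2\sigma-1$ hyperedges. If there is no such hyperedge, then $d(v_b)\le\binom{\nu-2}{r-1}+b-1<\sigma$. In both cases (a) holds.
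\end{proof}

For large $r$ we need to replace the end of a path by many vertices.

\begin{lemma}\label{rot}
Suppose that $B$ has at least two hyperedges, at most $a$ hubs and no free path of length $\ell+1$, where $r-a\ge\ell+2$. Then some $r+1-a$ vertices of $B$ meet at most $\ell$ hyperedges in total.
\end{lemma}

\begin{proof}
Every hyperedge has at least $r-a\ge\ell+2$ vertices in $B$, so a chain with $\ell+1$ hyperedges would extend to a free path of length $\ell+1$. Let $e_1,v_1,\dots,v_{p-1},e_p$ be a longest chain. Then $2\le p\le\ell$. Put $U=\{v_1,\dots,v_{p-1}\}$ and $Z_i=(e_i\cap B)\setminus U$, and note that $|Z_i|\ge2$.

Suppose first that $I(B)$ has a cycle with $p$ hyperedges. Then these are all the hyperedges of $E(B)$, since otherwise connectivity gives a longer chain. Two hyperedges cover at least $r+1$ vertices, so $|B|\ge r+1-a$ and we are done.

Now suppose that there is no such cycle. Call $z\in B$ \emph{spare} if some chain with hyperedge set $\{e_1,\dots,e_p\}$ ends in $e_p$, does not pass through $z$, and has $z$ in its first hyperedge. A spare vertex lies in no hyperedge outside $\{e_1,\dots,e_p\}$, by maximality. It does not lie in $e_p$, as this would close a cycle with $p$ hyperedges.

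Let $J=\{i:v_i\in e_1\}$, so $1\in J$. For $i\in J$ the chain
\[
C_i=e_i,v_{i-1},\dots,v_1,e_1,v_i,e_{i+1},\dots,e_p
\]
shows that all vertices of $Z_i$ are spare. We have $|Z_1|=|e_1\cap B|-|J|$, and we find one more spare vertex for each $i\in J\setminus\{1\}$. Pick $z\in Z_i$. If $z$ lies in no $Z_j$ with $j\in J$ and $j<i$, take $z$. Otherwise fix such a $j$. The chain $C_j$ has the form $e_j,\dots,f,v_{i-1},e_i,\dots,e_p$. Reverse the part from $e_j$ to $f$, and join $e_j$ to $e_i$ through $z$. The new chain shows that $v_{i-1}$ is spare, and we take $v_{i-1}$.

The vertices taken are distinct and lie outside $Z_1$. So there are at least $|e_1\cap B|-1\ge r-a-1$ spare vertices. Add two vertices of $Z_p$. They are not spare, and by maximality they too lie only in hyperedges of the chain.
\end{proof}

\subsection{Building $F$ from copies of a petal}

Segments in different copies of a petal can be concatenated at a common hub. In this way $j\ge1$ distinct hubs, joined in order by $j-1$ links and completed by two tails, form a path. Paths built on disjoint sets of hubs can be placed in different copies. Free paths use no hub as a defining vertex, so they can be repeated any number of times.

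\begin{lemma}\label{string}
Let $B$ be safe and $b,j\ge1$. Suppose that $x_1,\dots,x_j$ are distinct hubs, each of which starts a $b$-tail, and that consecutive ones are joined by $b$-links. Then $j\le c_b$.
\end{lemma}

\begin{proof}
Put $j_i=\fl{(k_i+1)/(b+1)}$, so that $\sum j_i=c_b+1$. If $j_i\ge1$, then $j_i$ consecutive hubs give a path with $(j_i+1)(b+1)-1\ge k_i+1$ vertices. If $j_i=0$, then $k_i+1\le b$, and a $b$-tail contains a free copy of $P_{k_i}$. Hence $c_b+1$ hubs would give $F$.
\end{proof}

\begin{lemma}\label{arith}
If $c_b\ge1$, then $c_b+b\le\nu+1$. Equality is possible only if $F=mP_2$ and $b=2$, or if $F=2P_b$ and $b=\nu$ is even.
\end{lemma}

\begin{proof}
Write $c=c_b$, and let $j_i$ be as in the previous proof. Then $\ce{k_i/2}\ge\fl{j_i(b+1)/2}$. If $b$ is odd, summing gives
\[
\nu\ge\tfrac12(c+1)(b+1)=c+b+\tfrac12(c-1)(b-1)\ge c+b .
\]
If $b$ is even, then $\ce{k_i/2}\ge j_ib/2+\fl{j_i/2}$, so
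\[
\nu\ge\tfrac12(c+1)b=c+b-1+\tfrac12(c-1)(b-2)\ge c+b-1 .
\]
Equality throughout requires $c=1$ or $b=2$. It also requires $\ce{k_i/2}=j_ib/2$ for every $i$, which forces $j_i=1$ and $k_i=b$.
\end{proof}

\begin{lemma}\label{long}
Let $\nu\ge4$, let $B$ be a safe petal with a hub, and let $b$ be largest such that $B$ has a $b$-tail. If $b\ge\max\{\nu-1,r\}$, then $b\le\nu$ and $|E(B)|\le\frac{|B|}{b}\binom{b+1}{r}$.
\end{lemma}

\begin{proof}
Let $x$ start a $b$-tail. Two such tails give a path of length $2b\ge2\nu-2\ge k_1$ through $x$. There is also a free path of length $b-1$. As $B$ is safe, $b\le k_2\le\nu$.

Suppose that $B$ has a second hub $y$. By Lemma~\ref{basic}(ii), two tails at $y$ give a path of length $2\ce{b/2}\ge2\fl{\nu/2}\ge k_2$. For $i\ge3$ we have $k_i\le2\fl{\nu/3}\le\nu-2\le b-1$, so the other components can be taken free. This gives $F$, a contradiction.

Thus $E(B)$ is an $r$-graph on $B\cup\{x\}$. A cycle of length at least $b+2$ in it would give a $(b+1)$-tail. This is immediate if $x$ is a defining vertex of the cycle, and follows from Lemma~\ref{basic}(iii) otherwise. Now apply Theorem~\ref{cycles} with $k=b+2$.
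\end{proof}

\subsection{Case-by-case analysis}

Throughout this subsection $B$ is a safe petal.

\begin{claim}\label{small}
Suppose that $r<\nu$, $F\neq mP_2$, and $B$ has a hub. If $B$ satisfies the set degree condition with parameter $\sigma$, then $B$ is a single vertex of degree $\sigma$ with exactly $\nu-1$ hubs.
\end{claim}

\begin{proof}
Let $b$ be largest such that $B$ has a $b$-tail. If $b\ge\nu-1$, then Lemma~\ref{long} bounds $|E(B)|/|B|$ by one of
\[
\frac1{\nu-1}\binom\nu r=\frac{\nu}{r(\nu-1)}\,\sigma
\qquad\text{and}\qquad
\frac1\nu\binom{\nu+1}r=\frac{\nu+1}{r(\nu+1-r)}\,\sigma .
\]
Both are less than $\sigma$, since $3\le r\le\nu-1$. Hence $b\le\nu-2$. Lemma~\ref{string} with $j=1$ gives $c_b\ge1$, and so $c_b+b\le\nu$ by Lemma~\ref{arith}.

Call a hub \emph{deep} if it starts a $b$-tail. Both ends of a $b$-link are deep. If every deep hub had $b$-links to at least $c_b$ other hubs, then we could greedily choose $c_b+1$ hubs as in Lemma~\ref{string}, which is impossible. So some deep hub has $b$-links to at most $c_b-1\le\nu-1-b$ hubs. Lemma~\ref{end} applies to it, and outcome (a) is excluded.
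\end{proof}

\begin{claim}\label{middle}
Suppose that $r\ge\nu$, $F\ne mP_2$, and $B$ has a hub. Then either some nonempty $X\subseteq B$ has $|E(X)|\le|X|$, or $F=2P_r$, $r$ is even and $|E(B)|\le\frac{r+1}r|B|$.
\end{claim}

\begin{proof}
If $F=2P_r$ with $r$ even and $B$ has an $r$-tail, then $\nu=r\ge4$ and Lemma~\ref{long} gives the second outcome. In all other cases Lemmas~\ref{string} and~\ref{arith} show that
\begin{equation}\label{cb}
c_b\ge1\quad\text{and}\quad c_b+b\le r\qquad\text{whenever $B$ has a $b$-tail.}
\end{equation}

Let $a\ge1$ be the largest number of hubs in a hyperedge of $E(B)$. Call a chain $f_0,v_1,f_1,\dots,v_b,f_b$ with $b\ge1$ \emph{closed} if $f_0$ contains $a$ hubs and $f_b\cap B\subseteq\{v_1,\dots,v_b\}$. We show that every closed chain satisfies
\begin{equation}\label{closed}
f_0\cap A=f_b\cap A\qquad\text{and}\qquad a=r-b .
\end{equation}
Put $S=f_0\cap A$ and $S'=f_b\cap A$. The chain gives a $b$-tail, so \eqref{cb} yields $|S|\ge|S'|\ge r-b\ge c_b\ge1$. If $|S\cup S'|>c_b$, then by Hall's theorem we can choose $c_b+1$ distinct hubs alternately from $S$ and $S'$. The chain gives $b$-links between consecutive ones, contradicting Lemma~\ref{string}. So $|S\cup S'|\le c_b$, and \eqref{closed} follows.

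Now suppose that $|E(X)|>|X|$ for all nonempty $X\subseteq B$. Fix a hyperedge $f_0$ with $a$ hubs. By Hall's theorem there is an injection $M\colon B\to E(B)\setminus\{f_0\}$ with $v\in M(v)$ for all $v$. Starting from $f_0$, repeatedly choose a new vertex $v\in B$ of the last hyperedge and append $v,M(v)$. The process stops at a closed chain
\[
f_0,v_1,M(v_1),\dots,v_b,M(v_b).
\]
By \eqref{closed}, $M(v_b)=(f_0\cap A)\cup\{v_1,\dots,v_b\}$. Since $f_0\ne M(v_b)$, the hyperedge $f_0$ has a vertex in $B\setminus\{v_1,\dots,v_b\}$. We may therefore reverse the chain and continue the same process from $f_0$. As $M(v_b)$ contains $a$ hubs, we reach a closed chain with $b'>b$ vertices. Then \eqref{closed} gives $r-b=a=r-b'$, a contradiction.
\end{proof}

\begin{claim}\label{large}
Suppose that $r>\mu$ and $E(B)\ne\emptyset$. Then $k_1\ge2$. If $B$ satisfies the set degree condition with parameter $\gamma$, then $|E(X)|=\gamma|X|$ for some nonempty $X\subseteq B$, and one of the following holds.
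\begin{itemize}
\item[(a)] $B$ has one hyperedge and exactly $s-1$ hubs, and $\gamma=1/(r+1-s)$.
\item[(b)] $B$ has exactly $t-1$ hubs, its longest free path has length $k_1-1\ge2$, and $r-(t-1)\ge k_1+1$.
\end{itemize}
\end{claim}

\begin{proof}
By Lemma~\ref{basic}(i), any $j\ge1$ hubs give a path of length at least $j+1$. Hence $B$ has fewer than $\mu\le r-1$ hubs, and every hyperedge of $E(B)$ has at least two vertices in $B$. Let $\ell\ge1$ be the length of a longest free path. Since $B$ is safe, $\ell\le k_1-1$. In particular $k_1\ge2$.

Let $a$ be the number of hubs, and put $\phi(x)=\sum_i\max\{k_i-x,0\}$. By Lemma~\ref{basic}(ii), every hub starts a tail of length $\ce{(\ell+1)/2}$. So any $j\ge1$ hubs give a path of length at least $j+\ell$, while paths of length at most $\ell$ need no hub. Therefore
\begin{equation}\label{hubs}
a\le\phi(\ell)-1 .
\end{equation}

Suppose that $\ell=1$. Then $a\le s-1\le r-2$. Two hyperedges meeting in $B$ would cover at least $r+1-a\ge3$ vertices of $B$ and form a free path of length $2$. So $B$ has a single hyperedge, and $|B|=r-a\ge r+1-s\ge1/\gamma$. The set degree condition forces equality throughout, which gives (a).

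Suppose that $\ell\ge2$. Compare $\mu$ and $\phi(\ell)$ term by term. The first terms differ by $\ell-1$, the second by at least $1$, and no term of $\phi(\ell)$ exceeds the corresponding term of $\mu$. Thus $\mu-\phi(\ell)\ge\ell$, and \eqref{hubs} gives $r-a\ge\ell+2$. Lemma~\ref{rot} now provides a set $X$ with
\begin{equation}\label{chain}
\ell\ge|E(X)|\ge\gamma|X|=\gamma(r+1-a)\ge\gamma\bigl(r+2-\phi(\ell)\bigr).
\end{equation}
The function $\psi(x)=\gamma(r+2-\phi(x))-x$ is concave. Since $\phi(1)=s$ and $\phi(k_1-1)=t$, the definition of $\gamma$ gives $\psi(1)>0$ and $\psi(k_1-1)\ge0$. So $\psi$ is positive on $[1,k_1-1)$. By \eqref{chain} we must have $\ell=k_1-1$, with equality throughout. Hence $a=t-1$ and (b) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{petal}]
We may assume that $E(B)\neq\emptyset$. For $r>\mu$ the statement follows from Claim~\ref{large}, so let $r\le\mu$.

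If $B$ has no hub, then $E(B)$ is $\B P_{k_1}$-free. Theorem~\ref{paths} with $k=\max\{k_1,r+1\}$ gives $|E(B)|\le\gamma|B|$. If $B$ has a hub and $F\ne mP_2$, use Claim~\ref{small} or Claim~\ref{middle}.

Finally let $F=mP_2$, so $r\le m$. Each hub is the middle vertex of a $P_2$ made from two tails. Hence $B$ has at most $m-1$ hubs, and it has no free path of length $2$. At most $|B|\binom{m-1}{r-1}$ hyperedges have exactly one vertex in $B$. The number of other hyperedges in $E(B)$ is $0$ if $|B|=1$, at most $\binom{m-1}{r-2}$ if $|B|=2$, and $1$ if $|B|\ge3$, by Lemma~\ref{basic}(iv). In each case it is at most $\frac{|B|}2\binom{m-1}{r-2}$, so $|E(B)|\le\gamma|B|$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{exact}}

The \emph{pattern} of a segment records its length and its two ends, where an end inside the petal is recorded only by a symbol $*$. The \emph{type} of a petal is the set of patterns of its segments. Petals of the same type have the same hubs.

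\begin{lemma}\label{many}
There is a constant $L\ge2$ with the following property. Every $\B F$-free $r$-graph $\h'$ with more than $L$ vertices has a set $A$ and $3K$ petals of the same type, each with at most $L$ vertices. If $\h\supseteq\h'$ is $\B F$-free, then it remains so after adding any number of new copies of one of these petals on the same hubs. In particular, the petals are safe.
\end{lemma}

\begin{proof}
A path with $K$ defining vertices contains a copy of $F$. So the incidence graph of $\h'$ has no path with $2K$ nodes. Take a depth-first search forest of this graph, and join its roots to an artificial root. Put
\[
N=rK+2^K+3K\cdot2^{K(K+1)^2}\qquad\text{and}\qquad L=N^{2K}.
\]
As the tree has more than $L$ nodes, some node has at least $N$ children. Choose such a node $z$ with no proper descendant of this kind. Then the subtree of each child of $z$ has at most $L$ nodes.

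The path from the root to $z$ contains at most $K$ vertices and at most $K$ hyperedges of $\h'$. Let $A$ be the set of these vertices. Every edge of the incidence graph that leaves the subtree of a child of $z$ ends on this path. Discard the at most $rK$ subtrees adjacent to a hyperedge on the path, and the at most $2^K$ subtrees that consist of a single hyperedge inside $A$. Each remaining subtree consists of a petal $B$ with respect to $A$ together with $E(B)$. There are at most $2^{K(K+1)^2}$ types, so $3K$ of these petals have the same type.

Suppose that adding new copies to $\h$ creates a copy of $F$. Cut its paths at the defining vertices in $A$. Every piece that uses a new vertex or a new hyperedge is a segment of one new petal, and there are fewer than $K$ such pieces. The copy of $F$ uses a defining vertex or hyperedge of fewer than $2K$ of the old petals. Replace each new piece by a segment with the same pattern in a separate unused old petal. This gives a copy of $F$ in $\h$, a contradiction.
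\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Constructions (C1)--(C3) give $\ex_r(n,\B F)\ge\gamma n-O(1)$.

Let $\h$ be $\B F$-free. Repeatedly delete a nonempty set $X$ with $|E(X)|\le\gamma|X|$ in the current hypergraph, as long as one exists. If more than $L$ vertices remained, then Lemma~\ref{many} would give a safe petal contradicting Proposition~\ref{petal}. Hence $|\h|\le\gamma n+\binom Lr$.

For the last statement, let $n$ be large and let $\h$ be extremal. This time, repeatedly delete a set $X$ with
\begin{equation}\label{peel}
|X|\le L\qquad\text{and}\qquad|E(X)|<\gamma|X| .
\end{equation}
Consider the number of hyperedges minus $\gamma$ times the number of vertices. It starts at $-O(1)$ and never exceeds $\binom Lr$. Each step increases it by at least a positive constant, because $\gamma$ is rational. So the process ends after $O(1)$ steps, at a hypergraph $\h'$ with $n-O(1)$ vertices. Lemma~\ref{many} gives $3K$ safe petals of $\h'$ of the same type, and they satisfy the set degree condition with parameter $\gamma$.

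Let $B$ be one of them. Adding $L!/|B|$ copies of $B$ to $\h$ shows that
\[
\ex_r(n+L!,\B F)\ge\ex_r(n,\B F)+\gamma L! .
\]
Thus $\ex_r(n,\B F)-\gamma n$ is eventually nondecreasing on each residue class modulo $L!$. It takes finitely many values, so it is eventually constant on each class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The lower bounds were given in the introduction. Let $\h$ be extremal, and take $\h'$ and its $3K$ petals as in the last proof. We call these the \emph{standard} petals, and write $S$ for their common set of hubs. Any part of a copy of $F$ uses fewer than $2K$ standard petals, so enough of them always remain to build the other parts.

\medskip
\noindent\textbf{Case I.} The assumptions of (i) or (ii) hold and $S=\emptyset$.

Put $k=\max\{\nu,r+1\}$, so $k\ge k_2$. In (i) we have $\frac1k\binom kr=\sigma/r<\gamma$, and in (ii) we have $\frac1k\binom kr=1<\gamma$. By Theorem~\ref{paths}, each standard petal contains $P_{k_2}$. Hence $\h$ is $\B P_{k_1}$-free, as required.

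In (ii), Claim~\ref{middle} and $\gamma>1$ force $S=\emptyset$. So (ii) is proved.

\medskip
\noindent\textbf{Case II.} The assumptions of (i) hold and $S\ne\emptyset$.

By Claim~\ref{small}, $|S|=\nu-1$ and $\gamma=\sigma$, and each standard petal is a single vertex that forms a hyperedge with every $(r-1)$-subset of $S$. Such a petal provides a $1$-tail at every vertex of $S$ and a $1$-link between any two of them. Therefore $P_k$ can be built on any $\ce{k/2}$ vertices of $S$. It follows that
\begin{equation}\label{save}
\text{no copy of a component $P_{k_i}$ in $\h$ has fewer than $\ce{k_i/2}$ defining vertices in $S$.}
\end{equation}

We examine the petals $D$ of $\h'$ with respect to $S$. If $D$ has no hub, then it contains no $P_{k_m}$ by \eqref{save}, and hence no $P_\nu$. Theorem~\ref{paths} then gives $|E(D)|\le\sigma|D|/r$. If $|D|=1$, then $|E(D)|\le\sigma$. Call $D$ \emph{special} if it has a hub and $|D|\ge2$.

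No set in $\h'$ satisfies \eqref{peel}, so outcome (a) of Lemma~\ref{end} never occurs. Applying that lemma with $b=1$ shows that every hub of a special petal starts a $2$-tail.

Suppose that some $k_i$ is odd. Continue a $2$-tail through standard petals, using $(k_i-1)/2$ vertices of $S$ in total. This gives a copy of $P_{k_i}$ that contradicts \eqref{save}. (For $k_i=1$, take the free part of the tail.) So there is no special petal.

Suppose next that all $k_i$ are even, so $k_1\ge4$. Put $j=k_1/2-1\ge1$. A $3$-tail, continued through standard petals, gives $P_{k_1}$ on $j$ vertices of $S$. So no petal has a $3$-tail. Lemma~\ref{end} with $b=2$ now gives $|T|\ge\nu-2$ for a hub of a special petal. Hence every vertex of $S$ is a hub of that petal and starts a $2$-tail in it. Two special petals would give a path on $j$ vertices of $S$ with a $2$-tail at each end, and its length would be $k_1$. By \eqref{save}, there is at most one special petal $D$.

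We show that $D$ has no free path $u,e,v,f,w$. Otherwise, approach this path from a hub along a shortest path in $I(D)$. Up to symmetry we obtain a tail that ends with $v,f,w$. It must be a $2$-tail $x,e',v,f,w$. As $d(w)\ge\sigma\ge3$, some hyperedge $h\notin\{e',f\}$ contains $w$. There is no $3$-tail, so $h\cap D\subseteq\{v,w\}$. Thus $h\ne e$ and $h$ contains a hub $y$. But then $y,h,w,f,v,e,u$ is a $3$-tail, a contradiction.

By Lemma~\ref{basic}(iv), either $|D|=2$ or only one hyperedge has more than one vertex in $D$. Consequently
\[
|E(D)|\le\sigma|D|+\binom{\nu-1}{r-2},
\]
and equality requires $|D|=2$.

For either parity, summing over the petals and adding the hyperedges inside $S$ gives $|\h'|\le|\h^F_{n'}|$, where $n'=|V(\h')|$. Equality holds only if $\h'\cong\h^F_{n'}$. Each set $X$ deleted in \eqref{peel} met fewer than $\sigma|X|$ hyperedges. Hence $|\h|\le|\h^F_n|$, with equality only if $\h\cong\h^F_n$. This proves (i).

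\medskip
\noindent\textbf{Case III.} The assumptions of (iii) hold, and the standard petals are as in Claim~\ref{large}(a).

Here $|S|=s-1\le r-2$, and the standard petals give $P_k$ on any $k-1$ vertices of $S$. So no copy of $P_{k_1}$ in $\h$ has at most $k_1-2$ defining vertices in $S$. Let $D$ be a petal of $\h$ with respect to $S$. We show that $|E(D)|\le\gamma|D|$.

Every hyperedge of $E(D)$ has at least $r+1-s=1/\gamma\ge2$ vertices in $D$, so we may assume that $|E(D)|\ge2$. Then $D$ has a free path of length $2$, as in the proof of Claim~\ref{large}, and therefore $k_1\ge3$. If $D$ has a hub, then a hyperedge containing it, together with a hyperedge meeting that one in $D$, gives a $2$-tail. Continuing this tail through standard petals gives $P_{k_1}$ on $k_1-2$ vertices of $S$, which is impossible. So $D$ has no hub and is $\B P_{k_1}$-free. Theorem~\ref{paths} gives $|E(D)|\le\frac{k_1-1}{r+1}|D|\le\gamma|D|$.

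No hyperedge lies inside $S$, so $|\h|\le\fl{\frac{n-s+1}{r+1-s}}$.

\medskip
\noindent\textbf{Case IV.} The assumptions of (iii) hold, and the standard petals are as in Claim~\ref{large}(b).

Here $|S|=t-1$ and $k_1\ge3$. The standard petals contain free copies of all components shorter than $P_{k_1}$. By Lemma~\ref{basic}(ii), they also give a copy of $P_{k_1}$ on any single vertex of $S$. So $\h$ has no $P_{k_1}$ whose defining vertices avoid $S$.

We prove by induction on $x$ that an $r$-graph with this property, on $S$ and $x$ further vertices, has at most $g(x)$ hyperedges. For $x=0$ there are none. For $x>0$, take a petal $D$ with respect to $S$.
\begin{itemize}
\item If $E(D)=\emptyset$, delete its only vertex and use $g(x-1)\le g(x)$.
\item If $|E(D)|=1$, then $|D|\ge q-1$. Delete $q-1$ of its vertices and use $g(x-q+1)+1\le g(x)$, which holds because $k_1\ge3$.
\item If $|E(D)|\ge2$, apply Lemma~\ref{rot} with $a=t-1$ and $\ell=k_1-1$. It gives $q$ vertices that meet at most $k_1-1$ hyperedges. Delete them and use $g(x-q)+k_1-1=g(x)$.
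\end{itemize}
Hence $|\h|\le g(n-t+1)$, which completes the proof of (iii).
\end{proof}

\end{document}
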